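# Convergence of loop-erased walk to SLE₂ without planarity or reversibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Markov chains in the plane that converge to Brownian motion and satisfy a Harnack inequality at macroscopic scales. We prove that the loop erasure converges to SLE₂, uniformly as a curve, if and only if two independent walks intersect with probability bounded below at every macroscopic scale. This holds in both the chordal and the radial case. For directed planar graphs, and for a class of non-planar ones, we deduce uniform convergence to chordal SLE₂ in arbitrary simply connected domains from the invariance principle at one vertex.

## 1. Introduction

Paths are interpolated linearly. Curves are compared in the uniform distance modulo increasing reparametrisation, and convergence of random curves means convergence in law. LE denotes chronological loop erasure, and $\mathbb D$ is the unit disc.

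### 1.1 Previous results

Lawler, Schramm and Werner [LSW] proved that loop-erased random walk on $\mathbb Z^2$, and on some other periodic lattices, converges to radial SLE₂. Zhan [Z1] treated the chordal case on $\mathbb Z^2$, and Lawler and Viklund [LV] obtained the natural parametrisation there.

Yadin and Yehudayoff [YY] proved radial convergence on every irreducible *planar* directed graph satisfying the invariance principle. Suzuki [Su] proved a chordal version under an analyticity assumption on the boundary, which Uchiyama [U] removed. Uchiyama's main theorem gives convergence of driving functions only. For convergence of curves, these two papers need a symmetric kernel or a second invariance principle for the dual walk. Later work on general graphs, such as [BLR, Pa], also assumes planarity.

Recently Cai [C] characterised SLE₂ as the only simple curve that gives the Brownian trace when Brownian loops are added to it. Cai, Li and Shiraishi [CLS] proved the three-dimensional analogue and proposed it as a route to universality. The convergence theorems of [C, CLS] concern simple random walk on $\mathbb Z^2$ and $\mathbb Z^3$.

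### 1.2 A necessary and sufficient condition

For each $n$, let $p=p_n$ be a substochastic matrix on a finite set $V=V_n$ whose walk is eventually killed. Write $P_x$ for the law of the walk from $x$, and $p(\omega)$ for the product of the transition probabilities along a path $\omega$.

Each state has a position in $\mathbb D$, and geometric statements about states refer to their positions. Several states may share a position. A loop is erased only when a *state* is repeated.

**(IP)** The maximal step length tends to 0, the positions become dense in $\mathbb D$, and the states at which killing can occur approach $\partial\mathbb D$ uniformly. Uniformly in $x\in V_n$, the Prokhorov distance between the walk from $x$ and Brownian motion from $x$ stopped on $\partial\mathbb D$ tends to 0.

The next two conditions are required for every fixed $r>0$, all $n\ge n_0(r)$, and all $z$ with $B(z,3r)\subset\mathbb D$. The constants $H$ and $c_I>0$ do not depend on $r$.

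**(Har)** If $h\ge0$ and $h=ph$ in $B(z,2r)$, then $h(x)\le Hh(y)$ for all $x,y\in B(z,r)$.

**(Int)** Two independent walks from any $x,y\in B(z,r)$, killed on leaving $B(z,2r)$, visit a common state with probability at least $c_I$.

Let $a_n\in V_n$, and let $f=f_n\ge0$ be a function whose support approaches $\partial\mathbb D$ uniformly. Let $X_n$ be the random path from $a_n$ with law proportional to $p(\omega)f(\omega_{\rm end})$. We consider two cases.

- **Chordal case.** $X_n$ converges to the Brownian excursion $W$ between distinct points $a,b\in\partial\mathbb D$. Here SLE₂ means chordal SLE₂ from $a$ to $b$.
- **Radial case.** $f$ is the killing probability and $a_n\to a\in\mathbb D$, so $X_n$ is the unconditioned walk and converges to stopped Brownian motion $W$. Here SLE₂ means the reversal of radial SLE₂ aimed at $a$, started according to harmonic measure from $a$.

**Theorem 1.** *Assume (IP) and (Har). In either case, the following are equivalent.*

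1. *(Int) holds.*
2. *$\mathrm{LE}(X_n)$ converges as a curve to SLE₂.*
3. *Every subsequential limit of $\mathrm{LE}(X_n)$ is almost surely a simple curve.*

### 1.3 Planar and almost planar graphs

For each $n$, consider an irreducible Markov chain on an infinite, locally finite subset of $\mathbb C$, with directed edges drawn as segments. Assume:

**(H)** For some vertices $o_n\to0$ and every $R$, the walk from $o_n$ stopped on leaving $B(0,R)$ converges to Brownian motion stopped likewise. The edges meeting any fixed compact set have length $o(1)$.

The graph is *planar* if edges without a common endpoint are disjoint. In that case the second sentence of (H) follows from the first (Section 7).

A *path in a domain $D$* has all its edges in $D$. It may be *prolonged* at either end along an edge that meets $\partial D$, as far as $\partial D$. Fix $\kappa>0$, independent of $n$. Two vertices are *linked in $D$* if they are equal, or if each can be reached from the other by a path in $D$ with at most $1/\kappa$ steps and weight at least $\kappa$.

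The graph is *almost planar in $D$* if, whenever an edge of a path in $D$ meets an edge of a second, possibly prolonged, path in $D$, some vertex of the first path is linked to some vertex of the second. A planar graph is almost planar in every domain, because the two paths share a vertex.

**Theorem 2.** *Assume (H). Let $D_n$ be uniformly bounded simply connected domains, and let $\varphi_n:D_n\to\mathbb D$ be conformal maps with $\inf_n\operatorname{dist}(\varphi_n^{-1}(0),\partial D_n)>0$. Suppose that the $n$-th graph is almost planar in $\mathbb C$ and in $D_n$.*

*Let $a\ne b$ lie on $\partial\mathbb D$. Let $a_n\in D_n$ be vertices with $\varphi_n(a_n)\to a$. Let $E_n$ be a set of edges leaving $D_n$ whose initial vertices have $\varphi_n$-images tending uniformly to $b$. Let $X_n$ be the walk from $a_n$, up to its last vertex before leaving $D_n$, conditioned on the event that it leaves through $E_n$. Assume that this event has positive probability.*

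*Then $\varphi_n(X_n)$ converges to the Brownian excursion from $a$ to $b$, and $\varphi_n(\mathrm{LE}(X_n))$ converges as a curve to chordal SLE₂.*

This covers the setting of Uchiyama's main theorem [U, Theorem 5.5]. A walk started on the boundary is handled by conditioning on its first step. The loop erasure of the reversed walk, used in [U], has the law of the reversal of $\mathrm{LE}(X_n)$ by (1) below, and chordal SLE₂ is reversible [Z2]. Thus Uchiyama's hypotheses alone give uniform convergence of curves, with no symmetry and no assumption on a dual walk.

**Corollary 3.**

(a) *Take any Markov chain on $\mathbb Z^2$ with bounded jumps and nearest-neighbour transition probabilities bounded below. Suppose that it satisfies the invariance principle from the origin. After scaling by $1/n$, the conclusions of Theorem 2 hold in every $C^2$ Jordan domain.*

(b) *Take any irreducible random walk on $\mathbb Z^2$ with mean zero and finite covariance $\sigma^2I$. Scale it by $1/n$ and kill it on leaving $\mathbb D$. Its loop erasure converges to SLE₂ in the radial case.*

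(c) *Give simple random walk on $n^{-1}\mathbb Z^2\cap\mathbb D$ a fresh uniform colour from $\{1,\dots,N_n\}$ at every step. Erase a loop only when both position and colour repeat. In both the radial and the chordal case, the resulting path converges to SLE₂ if and only if $N_n=o(n^2)$.*

### 1.4 Method

The main new estimate is in Section 3. It shows that (Int) forces the loop erasure to be hit by every nearby walk, although no Beurling estimate for general paths is available. The multiscale scheme follows Kozma [K] and Sapozhnikov–Shiraishi [SS]. Comparisons of loop-erased measures like the one in Lemma 5 appear in [M].

Section 4 excludes Schramm's quasi-loops [Sc]. Section 5 identifies the limit using Cai's entangled loop erasure and Green function test [C]; we prove the variant that we need. The use of maximum-principle paths in Section 7 comes from [YY], and the idea of continuing the walk outside the domain comes from [U].

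Besides classical facts, we use two results.

- **The square lattice.** For simple random walk, the loop erasure converges as a curve to SLE₂ in the radial case [LSW, Theorem 1.1], and in the chordal case between the midpoints of opposite sides of a square [Z1; Su, Theorem 5.6].
- **The Lyons–Peres–Schramm inequality** [LPS, Lemma 4.1 and Remark 1.3]. Let $Y^1,Y^2$ be independent killed Markov chains with the same transition matrix and arbitrary starting points. Prefix any fixed finite sequence to $Y^1$. The loop erasure of the result meets $Y^2$ with probability at least $2^{-8}P(Y^1\cap Y^2\ne\emptyset)$.

## 2. Preliminaries

Sections 2–6 assume (IP) and (Har). Radii and other parameters are fixed before $n$ is taken large. We use three immediate consequences of the hypotheses.

**(P1)** The walk follows a given curve within a given distance with probability bounded below. These bounds come from Brownian motion and are scale invariant. Let $N_\varepsilon(\omega)$ be the largest $k$ for which there are times $s_0<\dots<s_k$ with $|\omega_{s_i}-\omega_{s_{i-1}}|\ge\varepsilon$. By the Markov property, $N_\varepsilon$ of the walk has an exponential tail, uniformly in the starting point and in large $n$.

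**(P2)** For each $\varepsilon>0$ there is $\lambda>0$ such that a nonnegative function harmonic in $B(z,r)$ varies by a factor of at most $1+\varepsilon$ on $B(z,\lambda r)$. This is the usual iteration of (Har).

**(P3)** The exit laws from $B(z,2r)$ of walks started in $B(z,r)$ agree up to a factor $H$.

**Conditioned chains.** For $U\subset V$, let $h(x)$ be the sum of $p(\omega)f(\omega_{\rm end})$ over paths in $U$ from $x$. The normalised path measure is the Markov chain with matrix $q(x,y)=p(x,y)h(y)/h(x)$ on $\{h>0\}$. We call it the *conditioned chain in $U$* and denote its law by $Q_x$.

Suppose that $B(z,12r)\subset\mathbb D$ and that all states of $B(z,8r)$ lie in $U\setminus\operatorname{supp}f$. Then either $h$ vanishes on $B(z,4r)$, or the $p$- and $q$-weights of paths in $B(z,4r)$ agree up to a factor $H$.

**Determinants.** Let $Z(A)$ be the determinant of $I-p$ restricted to $V\setminus A$. Let $\eta$ be a self-avoiding path that avoids $K$. The decomposition of a path into its erased loops [LL, Chapter 9] and Cramer's rule give
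$$\sum_{\omega\cap K=\emptyset,\ \mathrm{LE}(\omega)=\eta}p(\omega)=p(\eta)\frac{Z(K\cup\eta)}{Z(K)}.\tag{1}$$
By transposition, the same formula holds for erasure in reverse chronological order. Define
$$\Phi_n(A,K)=\mathbf 1_{A\cap K=\emptyset}\frac{Z(A\cup K)Z(\emptyset)}{Z(A)Z(K)}.$$
With $\gamma^n=\mathrm{LE}(X_n)$, formula (1) gives
$$P(X_n\cap A=\emptyset)=E\,\Phi_n(A,\gamma^n).\tag{2}$$

For disjoint $A,K$ and $y\in A$, let $T(x,y)$ be the probability that the walk from $x$ hits $K$ and that its first subsequent visit to $A$ is at $y$. On $A\times A$, the Green functions satisfy $G_{V\setminus K}=(I-T)G_V$. Taking determinants and using Jacobi's complementary minor formula gives
$$\Phi_n(A,K)=\det(I-T)=\exp\Big(-\sum_{k\ge1}\frac{\operatorname{tr}T^k}{k}\Big)\le1.\tag{3}$$
Formulas (1) and (3) hold equally for $q$.

**Domain Markov property.** Suppose that $\gamma^n$ begins with $\eta$ and continues to $y$. Its remainder is then the loop erasure of the conditioned chain in $V\setminus\eta$ from $y$. This follows by cutting $X_n$ at its last visit to the tip of $\eta$.

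**Erased intervals.** For a path $X$, write $L_t=\mathrm{LE}(X[0,t])$ and $\gamma=\mathrm{LE}(X)$. Let $\ell_i$ be the time of the last visit to $\gamma_i$. Put $t_0=0$ and $t_i=\ell_{i-1}+1$. Then $\gamma[0,i]$ is a prefix of $L_t$ for all $t\ge t_i$.

Call $[t',t]$ *erased* if $L_{t'}=L_t$ and this path is a prefix of $L_u$ for all $u\in[t',t]$. Its diameter means that of $X[t',t]$.

Every erased interval lies in some $[t_i,\ell_i]$. Otherwise $t_i\le t'\le\ell_i<t$ for some $i$. This forces $L_t=L_{t'}=\gamma[0,i]$, so $\gamma_i$ is visited after $\ell_i$, a contradiction.

## 3. Nearby walks hit the loop erasure

Assume (Int) in Sections 3–5.

**Lemma 4.** *There is $c_0\in(0,1)$ such that the following holds for each $s>0$ and large $n$. Take any path ending at a state $w$ with $B(w,4s)\subset\mathbb D$, and continue it by the walk. With probability at least $c_0$, an erased interval of diameter at least $c_0s$ ends during the continuation, before it leaves $B(w,3s)$.*

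*Proof.* Call the whole path $X$. Let $Y^1$ be the continuation up to the last time $\sigma$ before it first leaves $B(w,2s)$.

Fix a state $y$ with $s/3\le|y-w|\le s/2$. Choose a constant $\varepsilon$ so small that $Y^1$ visits $B(y,2\varepsilon s)$ with probability at most $c_I/2$. Let $\nu$ be the exit law from that disc of the walk from $y$. Let $Y^2$ be an independent walk with initial law $\nu$, killed on leaving $B(w,2s)$.

By (Int), $Y^1$ and $Y^2$ meet with probability at least $c_I/2$. By [LPS], $Y^2$ meets $L_\sigma$ with probability at least $2^{-9}c_I$. For a small constant $\varepsilon'$, it visits $B(X_\sigma,\varepsilon's)$ with probability at most $2^{-10}c_I$.

After time $\sigma+1$, the actual walk reaches $B(y,\varepsilon s)$ before leaving $B(w,3s)$ with probability bounded below. Its subsequent exit law from $B(y,2\varepsilon s)$ dominates $\nu/H$. So, with probability bounded below, it goes on to visit a state $v\in L_\sigma$ with $|v-X_\sigma|\ge\varepsilon's$ before leaving $B(w,3s)$.

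On this event, let $t$ be the first time after $\sigma$ at which $X$ visits the prefix of $L_\sigma$ ending at $v$. Let $t'$ be the last visit to $X_t$ up to time $\sigma$. The interval $[t',t]$ is erased, and it contains both $\sigma$ and a visit to $v$. ∎

Call a set $\alpha$ *$\theta$-visible at $(z,r)$* if, from every state of $B(z,r)$, the walk hits $\alpha$ before leaving $B(z,3r)$ with probability at least $\theta$.

**Lemma 5.** *There is $\lambda\in(0,1/10)$, and for each $\beta>0$ there is $\theta>0$, such that the following holds for each $r>0$ and large $n$.*

*Suppose that $B(z,12r)\subset\mathbb D$ and that all states of $B(z,8r)$ lie in $U\setminus\operatorname{supp}f$. Let $X$ be the conditioned chain in $U$, started outside $B(z,2r)$. Let $\eta$ be the initial segment of $\mathrm{LE}(X)$ up to its first entrance into $B(z,r)$. Then*
$$Q\big(\mathrm{LE}(X)\text{ enters }B(z,\lambda r),\ \eta\text{ is not }\theta\text{-visible at }(z,r)\big)\le\beta.$$

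*Proof.* Write $B_u=B(z,ur)$ and $S=B_\lambda$. We may assume that $h>0$ on $B_4$. By (P2), choose $\lambda$ so that nonnegative $q$-harmonic functions in $B_{1/2}$ vary by a factor of at most $3/2$ on $S$. Let $X'$ be $X$ stopped on hitting $S$.

**Step 1: comparison with the stopped chain.** We show that, for each possible $\eta$,
$$Q(\mathrm{LE}(X)\text{ begins with }\eta\text{ and enters }S)\le3\,Q(\mathrm{LE}(X')\text{ begins with }\eta\text{ and ends in }S).\tag{4}$$
All determinants in this step refer to $q$. Let $\pi$ be the probability, from the tip of $\eta$, of hitting $S$ before returning to $\eta$. Put $e(x)=Q_x(\text{never hit }\eta)$.

Cut the path at its last visit to the tip and use (1). The probability on the left of (4) is at most
$$q(\eta)\frac{Z(\eta)}{Z(\emptyset)}\,\pi\max_Se,$$
and the probability on the right equals $q(\eta)\pi Z(\eta\cup S)/Z(S)$. By (3), it suffices to prove
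$$\max_Se\le3\det(I-T),$$
where $T$ is the matrix for $A=S$ and $K=\eta$.

Both $e$ and $T(\cdot,y)$ are $q$-harmonic in $B_{1/2}$. Put $m=\min_Se\ge\frac23\max_Se$; we may assume $m>0$. Let $\nu$ be the row vector $\nu(y)=\min_{x\in S}T(x,y)$, with total mass $|\nu|$. Then
$$T=\mathbf1\nu+E,\qquad 0\le E\le\tfrac12\mathbf1\nu\quad\text{entrywise}.$$
Thus $\operatorname{tr}E^k\le2^{-k}$, and so $\det(I-E)\ge1/2$.

Since $T\mathbf1\le\mathbf1-e$, we have $m+|\nu|\le1$ and $(I-E)\mathbf1\ge(m+|\nu|)\mathbf1$. Hence $(I-E)^{-1}\mathbf1\le(m+|\nu|)^{-1}\mathbf1$. It follows that
$$\det(I-T)=\det(I-E)\big(1-\nu(I-E)^{-1}\mathbf1\big)\ge\frac12\cdot\frac{m}{m+|\nu|}\ge\frac m2.$$
This proves (4).

It remains to prove the lemma for $X'$ with $\beta/3$ in place of $\beta$. From now on, $\gamma,L_t,t_i,\ell_i$ refer to $X'$, and $\eta=\gamma[0,j]$.

**Step 2: a large loop is attached to $\eta$.** Call a time an *entrance* if it is the first visit to $B_{3/2}$ after a visit to the complement of $B_{1.9}$. After each entrance, the chain hits $S$ before leaving $B_{1.9}$ with probability bounded below. So the expected number of entrances of $X'$ is at most a constant $C$.

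After each entrance, apply Lemma 4 successively $J$ times with $s=r/(16J)$. These trials move the chain by less than $r/4$ in total. Each succeeds with conditional $Q$-probability at least $c_0/H$. Choose $J$ so that
$$C(1-c_0/H)^J\le\beta/6,$$
and put $\rho=c_0s$. Except with probability $\beta/6$, every entrance is followed by a successful trial.

Suppose that this holds and that $X'$ reaches $S$. Let $i_0$ be the last index before $j$ with $\gamma_{i_0}\notin B_2$. During $[t_{i_0+1},t_j]$ the chain travels from outside $B_{1.9}$ to $B_1$. This time interval therefore contains an entrance and all its trials. Hence there is $i\in(i_0,j]$ with
$$\gamma_i\in B_2,\qquad\operatorname{diam}X'[t_i,\ell_i]\ge\rho.\tag{5}$$

**Step 3: large loops rarely attach to invisible sets.** Constants $C_J$ may depend on $J$, but not on $r$ or $\theta$.

Let $\sigma_1$ be the first time in $B_{5/2}$. Let $\tau_k$ be the first time after $\sigma_k$ outside $B(X'_{\sigma_k},\rho/5)$. Let $\sigma_{k+1}$ be the first time at or after $\tau_k$ in $B_{5/2}$. By (P1) and the Markov property, the expected number of these times before $S$ is hit is at most $C_J$, from any starting point.

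Let $\alpha$ be a set that is not $\theta$-visible, and put
$$v(x)=P_x(\text{hit }\alpha\text{ before leaving }B_3).$$
This function is superharmonic in $B_3$, and $v(x_0)<\theta$ for some $x_0\in B_1$. For each $w\in B_{5/2}$, (P1) then gives $\min_{B(w,\rho/10)}v\le C_J\theta$.

The expectation of $v$ at the exit from $B(w,\rho/5)$ is harmonic in that disc as a function of the starting point, and it is at most $v$. By (Har), its value at $w$ is at most $C_J\theta$. So, given the past at $\sigma_k$, the $Q$-probability of visiting $\alpha$ between $\tau_k$ and the next exit from $B_3$ is at most $C_J\theta$.

Any visit to $\alpha\cap B_2$ at or after $\tau_k$ falls between $\tau_{k'}$ and the next exit from $B_3$, for some $k'\ge k$. Summing over $k'$ gives
$$Q(X'\text{ visits }\alpha\cap B_2\text{ at or after }\tau_k\mid X'[0,\sigma_k])\le C_J\theta.\tag{6}$$
Apply (6) to the longest prefix $\alpha_k$ of $L_{\sigma_k}$ that is not $\theta$-visible. This prefix is determined at time $\sigma_k$. Summing over $k$, the probability that any of these visits occurs is at most $C_J\theta$.

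Now suppose that (5) holds and that $\eta$ is not $\theta$-visible. We have $t_i\in[\sigma_{k-1},\tau_{k-1})$ for some $k$. Then $\sigma_k=\tau_{k-1}$, and the path from time $t_i$ up to $\tau_k$ has diameter less than $\rho$. So
$$t_i\le\sigma_k<\tau_k\le\ell_i.$$
Thus $\gamma[0,i]$ is a prefix of $L_{\sigma_k}$ that is not $\theta$-visible, and it lies in $\alpha_k$. Its tip is visited at time $\ell_i\ge\tau_k$. This is one of the visits just estimated. Choose $\theta$ with $C_J\theta\le\beta/6$. ∎

**Proposition 6.** *For every compact $K\subset\mathbb D\setminus\{a\}$ and $\varepsilon>0$ there is $\delta>0$ such that, for large $n$, the following holds with probability at least $1-\varepsilon$. For every prefix $\alpha$ of $\gamma^n$ and every state $x\in K$ within $\delta$ of $\alpha$,*
$$P_x(\text{hit }\alpha\text{ before leaving }B(x,\varepsilon))\ge1-\varepsilon.$$

*Proof.* Put $\mu=\lambda/9$. Choose $\beta$ with $2\sqrt\beta\le\mu^3$, and take $\theta$ from Lemma 5. Let $r_k=r_0\mu^k$, where $13r_0$ is smaller than both $\varepsilon$ and $\operatorname{dist}(K,\partial\mathbb D\cup\{a\})$.

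Fix $z\in K$, and let $j_k$ be the first index at which $\gamma^n$ enters $B(z,9r_k)$. Call $k$ *bad* if $j_{k+1}<\infty$ and $\gamma^n[0,j_{k+1}]$ is not $\theta$-visible at $(z,r_k)$.

By the domain Markov property and Lemma 5, the conditional probability that $k$ is bad, given $\gamma^n[0,j_k]$, is at most $\beta$. So at least half of the indices $k<m$ are bad with probability at most $2^m\beta^{m/2}\le\mu^{3m}$.

Take an $r_m$-net of $K$ with $O(\mu^{-2m})$ points. For large $m$, with probability at least $1-\varepsilon$, every net point has fewer than $m/2$ bad indices. Put $\delta=r_m$.

Given $x$ and $\alpha$, choose a net point $z$ within $r_m$ of $x$. Then $\alpha$ contains $\gamma^n[0,j_m]$. When the walk from $x$ first leaves $B(z,3r_{k+1})$, it is in $B(z,r_k)$. If $k$ is not bad, it then hits $\alpha$ before leaving $B(z,3r_k)$ with probability at least $\theta$.

So the walk leaves $B(z,3r_0)\subset B(x,\varepsilon)$ without hitting $\alpha$ with probability at most $(1-\theta)^{m/2}$. This is at most $\varepsilon$ for large $m$. ∎

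## 4. Subsequential limits are simple

The vertices of $\gamma^n$ occur in order along $X_n$, so $N_\varepsilon(\gamma^n)\le N_\varepsilon(X_n)$. A bounded family of curves on which each $N_\varepsilon$ is bounded is relatively compact [AB]. Since $X_n$ converges and the steps tend to 0, the curves $\gamma^n$ are tight. This does not use (Int).

**Proposition 7.** *Every subsequential limit $\Gamma$ of $\gamma^n$ is almost surely simple, and can meet $\partial\mathbb D$ only at its ends.*

*Proof.* Couple so that $(X_n,\gamma^n)\to(W,\Gamma)$ almost surely. Points visited in a given order by $\Gamma$ are visited in that order by $W$. The curve $W$ does not return to $a$, and can meet $\partial\mathbb D$ only at its ends. So any double point of $\Gamma$ lies in $\mathbb D\setminus\{a\}$.

Fix a compact $K\subset\mathbb D\setminus\{a\}$ and $\varepsilon>0$. Writing $\gamma=\gamma^n$, let $\mathcal E_\delta$ be the event that there are $i<k<j$ with
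$$\gamma_j\in K,\qquad|\gamma_i-\gamma_j|\le\delta,\qquad|\gamma_i-\gamma_k|\ge10\varepsilon.$$
It suffices to show that $\inf_\delta\limsup_nP(\mathcal E_\delta)=0$.

Define the *marks* of a path to be index 0 and then, successively, the first index at distance at least $\varepsilon$ from the previous mark. Let $\sigma_m$ be the marks of $X_n$. Let $\alpha_{m,l}$ be the prefix of $L_{\sigma_m}$ ending at its $l$-th mark.

On $\mathcal E_\delta$, let $i'$ be the first mark of $\gamma$ at or after $i$. Then $i'<k$ and $|\gamma_{i'}-\gamma_k|\ge7\varepsilon$. So some $\sigma_m$ lies in $(\ell_{i'},t_k]$, and $\gamma[0,i']=\alpha_{m,l}$ with $m,l\le N_\varepsilon(X_n)$. From time $\sigma_m$ onwards, the chain visits $\gamma_j$ but never visits $\alpha_{m,l}$.

Choose $\delta$ from Proposition 6 with a small parameter $\varepsilon'$. On the event of that proposition, (Har) shows that $\gamma_j$ belongs to
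$$\{x:Q_x(\text{never hit }\alpha_{m,l})\le H\varepsilon'\}.$$
For fixed $m,l$, this set is determined at time $\sigma_m$. By the strong Markov property, the probability of then reaching it and never hitting $\alpha_{m,l}$ is at most $H\varepsilon'$. Hence, for large $n$,
$$P(\mathcal E_\delta)\le P(N_\varepsilon(X_n)>M)+\varepsilon'+(M+1)^2H\varepsilon'.$$
Choose $M$ large and then $\varepsilon'$ small. ∎

## 5. Identification of the limit

Let $\mathcal K$ consist of the finite unions of non-degenerate continua in $\overline{\mathbb D}$ that meet $\partial\mathbb D$ in finitely many points. Let $\mathcal K^\circ$ consist of those contained in $\mathbb D$.

Say that $K_n\subset V_n$ converges *regularly* to $K\in\mathcal K$ if it converges in Hausdorff distance and, for all but finitely many $z\in K$,
$$P_{x_n}(\text{hit }K_n\text{ before leaving }B(z,\varepsilon))\to1\quad\text{whenever }x_n\to z\text{ and }\varepsilon>0.$$
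Every point of a non-degenerate planar continuum is regular for Brownian motion. So, by (IP), the *fattenings* $\{x\in V_n:\operatorname{dist}(x,K)\le\delta_n\}$ converge regularly to $K$ whenever $\delta_n\to0$ slowly enough.

**Lemma 8.** *Suppose that $A_n\to A\in\mathcal K^\circ$ and $K_n\to K\in\mathcal K$ regularly, with $A\cap K=\emptyset$. Then $\Phi_n(A_n,K_n)$ converges to a number $\Phi(A,K)$ that depends only on $A$ and $K$, and not on the chains.*

*Proof.* Let $x_n\to x\in\mathbb D\setminus K$, and couple the walk with Brownian motion. If Brownian motion misses $K$, the walk eventually misses $K_n$. Otherwise Brownian motion first hits $K$ at an interior, non-exceptional point. The walk first enters a slow fattening containing $K_n$ near that point. By regularity, it then hits $K_n$ nearby with probability tending to 1.

So the hitting subprobability measures of $K_n$ converge weakly to the Brownian ones. The same holds for $A_n$. Consequently, for continuous $\chi$ and fixed $k$, the quantity $T^k\chi(x_n)$ converges to its Brownian analogue, where $T$ is as in (3).

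The function $T^k(\cdot,y)$ is nonnegative and harmonic off $K_n$. Take a finite partition of unity $(\chi_i)$ on a neighbourhood of $A$, with small supports. Choose states $x_{i,n}$ converging to points of these supports. By (P2),
$$(1+\varepsilon)^{-1}\sum_iT^k\chi_i(x_{i,n})\le\operatorname{tr}T^k\le(1+\varepsilon)\sum_iT^k\chi_i(x_{i,n}).$$
Since $\varepsilon$ is arbitrary, $\operatorname{tr}T^k$ has a limit depending only on $A$ and $K$.

Each trip between $A_n$ and $K_n$ covers a distance bounded below. So (P1) and the same display give $\operatorname{tr}T^k\le Ce^{-ck}$, uniformly in large $n$. Now use dominated convergence in (3). ∎

Set $\Phi(A,K)=0$ when $A\cap K\ne\emptyset$. The function $\Phi$ is Borel, since on disjoint pairs it is the pointwise limit of its values for square-lattice fattenings.

**Lemma 9.** *Every subsequential limit $\Gamma$ of $\gamma^n$ satisfies*
$$E\,\Phi(A,\Gamma)=P(W\cap A=\emptyset)\qquad\text{for all }A\in\mathcal K^\circ.$$

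*Proof.* Apply Proposition 6 to a compact exhaustion $(K_m)$ of $\mathbb D\setminus\{a\}$, with $\varepsilon=2^{-m}$. Along a further subsequence, use Skorokhod's theorem to make $X_n$, $\gamma^n$ and the indicators of all these events converge almost surely.

By Borel–Cantelli, almost surely, for each sufficiently large $m$ the $m$-th event holds for all large $n$. Therefore $\gamma^n\to\Gamma$ regularly.

Let $A_n$ be a fattening of $A$ that is slow compared with the convergence of $X_n$ and $\gamma^n$ in probability. Then $P(X_n\cap A_n=\emptyset)\to P(W\cap A=\emptyset)$. On $\{\Gamma\cap A\ne\emptyset\}$, we have $\Phi_n(A_n,\gamma^n)=0$ except with probability tending to 0. On the complementary event, Lemma 8 applies. Pass to the limit in (2). ∎

Let $u_K(x)$ be the expected time for Brownian motion from $x$ to hit $K\cup\partial\mathbb D$. The next lemma is a version of Cai's test [C].

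**Lemma 10.** *For any $x_1,\dots,x_k\in\mathbb D$, with repetitions allowed, there is a finite measure $\Pi$ on $\mathcal K^\circ$ such that*
$$\int\Phi(A,K)\,\Pi(dA)=\prod_{i=1}^ku_K(x_i)\qquad\text{for all }K\in\mathcal K.$$

*Proof.* We use simple random walk on $n^{-1}\mathbb Z^2\cap\mathbb D$, which satisfies (IP) and (Har). Given a set $A$ and a path $\omega$, read $\omega$ from its beginning, with $A$ as the current set:

- If the next vertex lies in the current set, record it and move on.
- Otherwise, read the longest piece that avoids the current set, record its loop erasure, and add that loop erasure to the set.

The recorded items concatenate to a path inside $\omega$ with the same endpoints. The final set $A\star\omega$ is the union of $A$ and this path.

Fix a record, with concatenated path $R$ and final set $A'$. Apply (1) to each piece. The determinants telescope, so the paths with this record have total weight $p(R)Z(A')/Z(A)$.

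If $A\cap K=\emptyset$, those among them that avoid $K$ have total weight
$$\mathbf1_{A'\cap K=\emptyset}\,p(R)\frac{Z(A'\cup K)}{Z(A\cup K)}.$$
The ratio of the second weight to the first is $\Phi_n(A',K)/\Phi_n(A,K)$. Summing over all finite paths from a fixed vertex gives
$$\sum_\omega p(\omega)\Phi_n(A\star\omega,K)=\Phi_n(A,K)\sum_{\omega\cap K=\emptyset}p(\omega).\tag{7}$$
Both sides vanish if $A$ meets $K$.

Give mass $p(\omega)/(2n^2)$ to each path from a lattice point nearest to $x_i$, and call this measure $\mu_{i,n}$. By Donsker's theorem and the exponential tail of the exit time, $\mu_{i,n}$ converges weakly to the image of $\mathbf1_{t<\tau_{\mathbb D}}\,dt\,P^{\rm BM}_{x_i}(d\mathsf B)$ under $(t,\mathsf B)\mapsto\mathsf B[0,t]$.

Put $A_n=(\cdots(\emptyset\star\omega^1)\cdots)\star\omega^k$. Iterating (7) gives, for every $K_n$,
$$\int\Phi_n(A_n,K_n)\prod_i\mu_{i,n}(d\omega^i)=\prod_i\mu_{i,n}(\omega\cap K_n=\emptyset).\tag{8}$$

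The set $A_n$ is a union of $k$ paths, the $i$-th of which lies in $\omega^i$ and joins its endpoints. Normalise the measures, pass to a subsequence, and couple so that the $\omega^i$ converge as curves and these $k$ paths converge in Hausdorff distance. The limit $A$ of $A_n$ belongs to $\mathcal K^\circ$. The convergence is regular by the Beurling estimate on $\mathbb Z^2$ [LL]. Let $\Pi$ be the unnormalised law of $A$.

For a fixed $K\in\mathcal K$, take a slow fattening $K_n$ in (8). The left side converges to $\int\Phi(A,K)\Pi(dA)$, as in Lemma 9. The right side converges to $\prod_iu_K(x_i)$. ∎

**Proof of 1 ⇒ 2 in Theorem 1.** By Lemmas 9 and 10 and Fubini's theorem,
$$E\prod_iu_\Gamma(x_i)=\int P(W\cap A=\emptyset)\,\Pi(dA).$$
The variables $u_\Gamma(x)$ are bounded. So the law of $W$ determines their joint law at the rational points of $\mathbb D$.

The function $u_\Gamma$ is continuous in $\mathbb D$ and vanishes exactly on $\Gamma$. Its rational values therefore determine the trace of $\Gamma$. By Proposition 7, they determine $\Gamma$ as a curve from $a$. An injective Borel map between standard Borel spaces has a Borel inverse on its image. Hence the law of $\Gamma$ depends only on that of $W$.

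It remains to identify this law for one sequence of chains. In the radial case, take simple random walk. It satisfies (Int) because crossing paths share a vertex, and its limit is SLE₂.

In the chordal case, take simple random walk across a square, mapped conformally to $(\mathbb D,a,b)$. Section 7 verifies all the hypotheses for this walk without using Theorem 1, and its limit is chordal SLE₂. ∎

The implication 2 ⇒ 3 holds because SLE₂ is simple.

## 6. Necessity of the intersection condition

Assume statement 3 of Theorem 1. Fix $r$. By compactness, it suffices to consider centres $z_n\to z$ and states $x_n,y_n\in B(z_n,r)$, and to bound the lower limit of the meeting probability by a positive constant depending only on $H$.

Choose a disc $\Delta\subset B(z,r)$ of radius $r/10$ whose closed concentric double $2\Delta$ avoids $a$. Use coordinates in which $\Delta$ is the unit disc, and put $u=-1/2$ and $v=-i/2$.

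Let $\nu_1,\nu_2$ be the exit laws from $B(u,1/20)$ and $B(v,1/20)$ of walks started next to their centres. Let $Y^1,Y^2$ be independent walks with these initial laws, stopped on leaving $\Delta$. Let $\mathcal E$ be the event that they stay within $1/10$ of $[u,1]$ and $[v,i]$, respectively. Then $P(\mathcal E)\ge c_1$ for an absolute constant $c_1>0$. We claim that
$$P(\mathcal E,\ Y^1\text{ and }Y^2\text{ have no common state})\to0.\tag{9}$$

Suppose instead that this probability is bounded below along a subsequence. Choose three disjoint simple arcs:

- $J_1$ from $a$ to $u$, meeting $2\Delta$ in $[-2,u]$;
- $J_3$ from $1$ to $v$, meeting $2\Delta$ in $[1,2]\cup[-2i,v]$;
- $J_5$ from $i$ to the boundary of the original disc (to $b$ in the chordal case), meeting $2\Delta$ in $[i,2i]$.

Let $R_2,R_4$ be the two tubes in $\mathcal E$. Let $R_1,R_3,R_5$ be thin neighbourhoods of the three arcs, enlarged at the relevant endpoints by $B(u,1/10)$, $B(v,1/10)$, $B(1,1/5)$ and $B(i,1/5)$. Non-consecutive regions are at positive distance, except for $R_2$ and $R_4$.

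With probability bounded below, $X_n$ consists of five successive pieces in $R_1,\dots,R_5$, with the second and fourth forming a pair as in (9). To see this, argue piece by piece.

- The first piece has probability bounded below because $X_n\to W$.
- For the middle pieces, use (P1), (P3) and the comparability of $p$- and $q$-weights on compact sets.
- For the last piece, $X_n$ visits a small interior disc of $R_5$ and then stays in $R_5$ with probability bounded below. By (Har), $Q_x(\text{stay in }R_5)$ is therefore bounded below on compact subsets of the interior of $R_5$.

On this event, non-consecutive pieces have no common state. Assign $\gamma_j$ to the piece containing $t_j$. No piece is skipped, since the endpoint of piece $k+1$ is at positive distance from $R_k$.

So $\gamma^n$ traverses the horizontal tube, visits $B(1,1/4)$, and then traverses the vertical tube. Every limit of such curves has a double point. By tightness, this contradicts statement 3, and (9) follows.

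The walks from $x_n,y_n$ reach $B(u,1/40)$ and $B(v,1/40)$, respectively, before they are killed with probability at least an absolute constant $c_2$ each. By (P3) and (9), their meeting probability has lower limit at least $c_1c_2^2/H^2$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

We verify the hypotheses of Theorem 1. We may pass to subsequences freely.

We use the following **maximum principle**. Suppose that $h\ge0$ is harmonic on a finite set $U$ in which the chain cannot stay forever, and that $h(x)>0$. Then there is a path from $x$ to the complement of $U$ along which $h\ge h(x)$. Otherwise, among the states reachable by such paths, those maximising $h$ would form a set that the chain never leaves.

**Step 0: planar graphs have short edges.** Suppose that edges $e_n$ of length at least $\varepsilon$ meet a fixed compact set. Choose subsegments of length $\varepsilon/4$, at distance at least $\varepsilon/4$ from the endpoints, that converge along a subsequence.

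The walk from $o_n$ crosses such a subsegment before leaving a large disc with probability bounded below. By planarity, it does so along an edge sharing an endpoint with $e_n$. It therefore contains a straight piece of length $\varepsilon/4$, which contradicts convergence to Brownian motion.

**Step 1: the invariance principle holds from every vertex.** Let $x_n\to z$ and $R>|z|$. Let $F$ be a Lipschitz function on curves with values in $[0,1]$. For small $s$, let $u_n(x)$ be the expectation of $F$ applied to the walk between its exits from $B(z,s)$ and $B(0,R)$. This function is harmonic in $B(z,s)$. So there is a path $\alpha$ from $x_n$ out of that disc on which $u_n\ge u_n(x_n)$.

Let $y$ be the first point of $B(z,s')$ visited by the walk from $o_n$. If $s'/s$ is small, (H) shows that with high probability this walk then surrounds $z$ in many disjoint annuli before leaving $B(z,s/2)$.

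Each circuit meets $\alpha$, so it contains a vertex linked to $\alpha$. From such a vertex, the walk reaches $\alpha$ within $1/\kappa$ steps with probability at least $\kappa$. Hence, for any $\varepsilon>0$ and suitable $s'$, the walk from $y$ hits $\alpha$ before leaving $B(z,s)$ with probability at least $1-\varepsilon$. Optional stopping gives
$$Eu_n(y)\ge u_n(x_n)-\varepsilon.$$
Use (H), and then let $s,\varepsilon\to0$. This gives $\limsup_nE_{x_n}F\le E_z^{\rm BM}F$. Applying the same argument to $1-F$ gives convergence.

**Step 2: (IP), (Har) and (Int).** Let $V_n$ consist of the vertices in $D_n$, with positions given by $\varphi_n$. Kill the walk when its edge meets $\partial D_n$. We may assume that $\psi_n=\varphi_n^{-1}$ converges locally uniformly to a univalent map $\psi$.

We use two classical estimates, which hold uniformly in $n$ [L, Po].

- By the Beurling and Koebe estimates, every connected $E\subset D_n$ satisfies
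$$\operatorname{diam}\varphi_n(E)\le C(\operatorname{diam}E)^{1/2}.\tag{10}$$
- By Wolff's lemma, for $w\in\partial\mathbb D$ and small $\delta$, there is $s\in(\delta,\sqrt\delta)$ such that the crosscut $\psi_n(\mathbb D\cap\partial B(w,s))$ has length at most $l=C|\log\delta|^{-1/2}$.

By (10), steps are short and killing occurs only near $\partial\mathbb D$.

A walk whose position moves from $B(w,\delta)$ out of $B(w,2\sqrt\delta)$ passes through the crosscut. At that moment it is within Euclidean distance $l+o(1)$ of $\partial D_n$. By Step 1, with probability close to 1 for small $l$, it surrounds the nearest boundary point, and so is killed, before moving Euclidean distance $\sqrt l$.

By (10), a walk started near $\partial\mathbb D$ is therefore killed before its position moves far, with high probability. Away from the boundary, use Step 1 and conformal invariance. This proves (IP). From now on, distances refer to positions unless stated otherwise.

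For a path $\alpha$, let $\alpha^+$ be the set of vertices linked in $D_n$ to a vertex of $\alpha$. Suppose that $\alpha$ goes from $B(z,r)$ out of $B(z,2r)$. A walk from $B(z,r)$ surrounds $B(z,r)$ inside $B(z,3r/2)$ with probability at least an absolute constant $c$, and in doing so it visits $\alpha^+$. So it hits $\alpha$ before leaving $B(z,2r)$ with probability at least $c\kappa$.

Taking $\alpha$ to be an independent walk gives (Int). Taking $\alpha$ from the maximum principle gives (Har).

**Step 3: hitting paths near the boundary.** Let $o$ be a state whose position tends to 0, and put $S=B(0,1/4)$. Let $\Omega$ be a fixed Euclidean disc containing the 1-neighbourhood of every $D_n$.

We claim that for each $\varepsilon>0$ there is $c>0$ such that, for large $n$ and every path $\alpha$ in $D_n$ of diameter at least $\varepsilon$:

(a) The killed walk from $o$ hits $\alpha^+$ with probability at least $c$.

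(b) From any vertex of $D_n$, with probability at least $c$, the unkilled walk traverses a path in $D_n$ from $\alpha^+$ to $S$ before leaving $\Omega$.

It suffices to treat a sequence $\alpha_n$ whose images converge in Hausdorff distance. We construct a fixed curve $\omega$ from $\psi(0)$ such that, for large $n$, every curve in a fixed neighbourhood of $\omega$ meets $\alpha_n$ before leaving $D_n$.

If the limit contains a point $w\in\mathbb D$, take the $\psi$-image of a curve that makes a small circuit around $w$ and crosses itself transversally.

Otherwise, along a subsequence, the argument along $\varphi_n(\alpha_n)$ sweeps a fixed interval around $\arg w$ for some $w\in\partial\mathbb D$. Let $\omega$ follow $\psi([0,(1-\delta)w])$ to its endpoint $\zeta$. Then let it make a self-crossing circuit around $\zeta$ of radius $10d$, where $d=\operatorname{dist}(\zeta,\partial\psi(\mathbb D))$.

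Koebe's theorem gives $\operatorname{dist}(\zeta,\partial D_n)\le5d$ for large $n$. So curves close to $\omega$ leave $D_n$ during this last part. As $\delta\to0$, we have $d\to0$. By (10), for small $\delta$ their images run to $\partial\mathbb D$ in a small neighbourhood of the radius $[0,w]$. They therefore cross $\varphi_n(\alpha_n)$.

By Step 1, the walk follows $\omega$ with probability bounded below. It also reaches the end of $\omega$ and follows it backwards with probability bounded below. Almost planarity gives (a) and (b).

**Step 4: the conditioned walk from an interior point.** Let $f(x)$ be the probability that the next step from $x$ belongs to $E_n$, and let $h=G_Vf$.

If $h(x)>0$ and $|x-b|\ge\varepsilon$, the maximum principle gives a path from $x$ to $\operatorname{supp}f$ on which $h\ge h(x)$. By (a), $h(o)\ge c\kappa h(x)$. Taking $x=a_n$ shows that $h(o)>0$, so we may normalise $h(o)=1$. Then
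$$h\le C_\varepsilon\quad\text{outside }B(b,\varepsilon).\tag{11}$$
Optional stopping, (11) and (IP) give
$$\lim_{\delta\to0}\limsup_n\ \sup\{h(x):|x|\ge1-\delta,\ |x-b|\ge\varepsilon\}=0.\tag{12}$$

By (P2) and (IP), the functions $h$ have locally uniform subsequential limits, and these are harmonic. By (12), the only possible limit is the Poisson kernel at $b$, normalised at 0.

So the conditioned chain from $x_n\to x\in\mathbb D$ converges, until it leaves $B(0,1-\delta)$, to Brownian motion conditioned to exit at $b$. At that time $h$ is large with high probability when $\delta$ is small. By (11),
$$Q_y(\text{ever visit the complement of }B(b,\varepsilon))\le C_\varepsilon/h(y).$$
Thus the entire conditioned path converges.

**Step 5: the start of the conditioned walk.** Fix $\varepsilon<\frac14\min(1,|a-b|)$. We show that
$$P_{a_n}(\text{leave }B(a,\varepsilon)\text{ alive})\le C_\varepsilon h(a_n).\tag{13}$$

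Put $k(x)=G_V(a_n,x)$. Start the unkilled walk at a uniformly chosen vertex of $D_n$, and let $g(x)$ be its expected number of visits to $x$ before leaving $\Omega$. On $V$, we have $g>0$ and $g\ge gp$. Hence
$$\hat p(x,y)=g(y)p(y,x)/g(x)$$
is substochastic. It has the same spectrum as $p$, so its walk is eventually killed. The function $k/g$ is $\hat p$-harmonic off $a_n$.

Let $M>0$ be the maximum of $k/g$ outside $B(a,\varepsilon/2)$. Apply the maximum principle for $\hat p$ and reverse the resulting path. This gives a path $\alpha$ from $a_n$, which we stop on leaving $B(a,\varepsilon/2)$, along which $k\ge Mg$. The values of $k$ at linked vertices agree up to a factor $1/\kappa$, and so do those of $g$. Therefore $k\ge\kappa^2Mg$ on $\alpha^+$.

For disjoint sets $A,A'$, a *passage* is a path in $D_n$ from $A$ to $A'$ with no other vertex in $A\cup A'$. Let $e(x)$ be the total weight of the passages starting at $x$. The expected numbers of passages made by our two walks are
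$$\sum_{x\in A}k(x)e(x)\qquad\text{and}\qquad\sum_{x\in A}g(x)e(x).$$
If $\operatorname{dist}(A,A')\ge\varepsilon/4$, then by (10) each passage has Euclidean diameter bounded below. By Step 1, the expected number of passages before leaving $\Omega$ is then at most $C_\varepsilon$, from any starting point.

First take $A=\{\varepsilon/2\le|x-a|\le2\varepsilon/3\}$ and $A'=\{|x-a|\ge\varepsilon\}$. Since $k\le Mg$ on $A$, the left side of (13) is at most $C_\varepsilon M$.

Next take $A=\alpha^+$ and $A'=S$. The Markov property and (b) give
$$C_\varepsilon P_{a_n}(\text{hit }S)\ge\sum_{\alpha^+}ke\ge\kappa^2M\sum_{\alpha^+}ge\ge c\kappa^2M.$$
Since $h$ is bounded below on $S$, we get $h(a_n)\ge c_\varepsilon M$. This proves (13).

Let $\sigma$ be the exit time from $B(a,\varepsilon)$. By (13),
$$Q_{a_n}(|X_\sigma|\ge1-\delta)\le C_\varepsilon\sup\{h(x):|x|\ge1-\delta,\ |x-a|\le2\varepsilon\}.$$
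By (12), $X_\sigma$ is tight in the open disc. So Step 4 applies to the path after time $\sigma$, while the path before $\sigma$ has diameter at most $2\varepsilon$.

Finally, Brownian motion from $x$ conditioned to exit at $b$ converges to the excursion as $x\to a$. Indeed, in the half-plane with $b=\infty$, its coordinates are a Brownian motion and an independent three-dimensional Bessel process.

Letting $\varepsilon\to0$ shows that $\varphi_n(X_n)$ converges to the excursion. Theorem 1 now gives Theorem 2. ∎

## 8. Proof of Corollary 3

**Part (a).** Edges that meet have endpoints at distance $O(1/n)$. In $\mathbb C$, or in a $C^2$ domain, two lattice points at such a distance are joined inside the domain by a nearest-neighbour path with $O(1)$ steps. So the graph is almost planar, and Theorem 2 applies.

**A criterion for (b) and (c).** Let $V_n=(n^{-1}\mathbb Z^2\cap\mathbb D)\times\{1,\dots,N\}$. Let $G$ be the Green function killed outside $B(z,2r)$. Suppose that, for large $n$ and all $x,y\in B(z,7r/4)$,
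$$\frac cN\le G(x,y)\le\mathbf1_{x=y}+\frac CN\log\frac{8r}{|x-y|+1/n}.\tag{14}$$
We show that (Har) holds, and that (Int) holds if and only if $N=o(n^2)$.

Let $R$ be the set of states with $5r/4\le|u-z|<7r/4$. Then $G(x,u)\asymp1/N$ for $x\in B(z,r)$ and $u\in R$.

Given $h\ge0$ harmonic in $B(z,2r)$, take its expectation at the first visit of the killed walk to $B(z,3r/2)$. The resulting function is superharmonic, equals $h$ on $B(z,3r/2)$, and is harmonic off $R$. It is therefore $G\mu$ for some $\mu\ge0$ supported on $R$. This gives (Har).

Let $I$ count the pairs of times at which two independent walks from $B(z,r)$ occupy the same state of $R$. By (14),
$$EI\asymp\frac{|R|}{N^2}\asymp\frac{r^2n^2}{N},\qquad EI^2\le\frac C{N^2}\sum_{u,v\in R}G(u,v)^2\le C\big(EI+(EI)^2\big).$$
If $N=o(n^2)$, the second moment method gives (Int).

Conversely, for $x,y\in B(z,r)$ with $|x-y|\ge r$, the meeting probability is at most
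$$\sum_uG(x,u)G(y,u)\le C(1+r^2n^2)/N.$$
Here we used the upper bound in (14) for the concentric disc of twice the radius. If $N\ge cn^2$ along a subsequence, this is $O(r^2)$, so (Int) fails.

**Part (b).** Make the walk lazy, which does not change its loop erasure. Since a step $\xi$ has finite variance, there are $\varepsilon_n\to0$ with $P(|\xi|>\varepsilon_nn)=o(n^{-2})$. Condition every step to have length at most $\varepsilon_nn$. This changes the law of the walk in the disc by $o(1)$ in total variation. Donsker's theorem gives (IP).

We check (14) with $N=1$. Put $m=rn$. The local limit theorems [Sp, P7.9 and P7.10] give, for the unconditioned, unscaled walk,
$$P(S_k=x)\le C\min(k^{-1},|x|^{-2}).$$
For $k\le m^2$, conditioning the steps increases this bound by at most a factor 2. For $k>m^2$, the Markov property bounds the killed transition probability by $Cm^{-2}e^{-ck/m^2}$. Summing over $k$ gives the upper bound in (14).

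For the lower bound, first suppose that $|x-y|\le\sqrt\delta\,r$, and take $\delta m^2\le k\le2\delta m^2$. The unrestricted transition probability is at least $c/(\delta m^2)$. Paths leaving the disc contribute at most $C/m^2$, by the displayed bound applied at the exit time. Paths with a long step contribute $o(m^{-2})$.

For a small constant $\delta$, summing over $k$ gives $G(x,y)\ge c$. By (P1), this extends to all $x,y\in B(z,7r/4)$. Theorem 1 applies.

**Part (c).** After the first step, the colour is uniform and independent of the position. So (14) follows from the standard case $N=1$ of simple random walk. The position process satisfies (IP). In the chordal case it converges to the excursion, by Theorem 2. The criterion above and Theorem 1 finish the proof. ∎
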